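# Growth blockade and algebraic self-trapping thresholds in two-dimensional non-Hermitian lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

A strong single-site input in a Kerr-nonlinear Hatano–Nelson lattice sheds weak radiation, which the asymmetric couplings amplify. The resulting amplitude threshold for self-trapping in two dimensions has so far been obtained from simulations. Here we bound it rigorously for every lattice size, launch site, strength of asymmetry and propagation length. We first prove that the Kerr term blocks exponential amplification for arbitrary inputs: in an $N\times N$ lattice, the peak intensity at distance $z$ exceeds a fixed multiple of its initial value by at most a constant times $N^2(1+z)$. We then show that the threshold lies between two power laws in the propagation length and in the distance $D$ from the launch site to the skin corner. If trapping must also tolerate weak stray light, the bounds match up to a logarithm, and the threshold scales as $D^{5/2}$ over the distances needed to amplify that light. Lastly, we give an explicit amplitude above which trapping is permanent at any site of a finite lattice.

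## Introduction

Asymmetric couplings give a photonic lattice a preferred direction, along which waves are both transported and amplified. The Hatano–Nelson (HN) model [1] is the simplest example. With open boundaries its linear modes accumulate at one edge or, in two dimensions, at one corner. This is the non-Hermitian skin effect.

Kerr nonlinearity opposes this transport, because an intense channel is detuned from its neighbors. The competition produces skin solitons, which have been predicted [2] and observed [3] in one dimension. For single-site inputs, Ezawa [4] found numerically that a trapped peak can coexist with a skin state. Kokkinakis, Komis and Makris [5] mapped the self-trapping threshold over a $25\times25$ lattice at propagation distance $z=5$. It rises from about 3 near the skin corner to about 9.5 in the bulk for asymmetry $h=0.2$. For $h=0.4$ they found no bulk trapping up to amplitude 20.

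The fate of the amplified radiation has been studied in one dimension. Longhi [6] observed in simulations of a ring that the growth of the power stops, and named this effect growth blockade. Many Manda and Achilleos [7] estimated the crossover times of amplified Gaussian packets. These works rest on simulations and approximations. They do not determine whether the threshold of Ref. [5] is always finite, whether it stays bounded deep in the bulk, or whether it inherits the exponential gain of the linear lattice.

In this work, we answer these three questions by proof. The threshold is finite in every finite lattice, even for infinite propagation. It diverges as the propagation length and the distance to the corner increase, but only algebraically. The reason is a growth blockade that holds for every input under open boundary conditions, with an optimal power of the lattice size. We also obtain the exact exponent of the position dependence when weak stray light is allowed. No numerical computation is used, and the longer proofs are given in the Supplemental Material (SM).

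## Results

### Nonlinear lattice and self-trapping criterion

#### Coupled-mode equations and invariants

We consider the $N\times N$ lattice of Ref. [5] with equal asymmetry $h>0$ in both directions,

$$
i\psi_{x,y}'+e^{h}(\psi_{x-1,y}+\psi_{x,y-1})+e^{-h}(\psi_{x+1,y}+\psi_{x,y+1})+g|\psi_{x,y}|^2\psi_{x,y}=0. \tag{1}
$$

A prime denotes $d/dz$, and $\psi=0$ outside the lattice. Sites $n=(x,y)$ are measured from the launch site, and $s=x+y$. The skin corner is at $(D_x,D_y)$, and $D=D_x+D_y$. We write $I_n=|\psi_n|^2$ and $P=\sum_nI_n$. The map $\psi\to(-1)^s\psi^*$ reverses the sign of $g$, so we set $g=1$, and all results hold for $g=-1$ as well. Throughout, $c$ and $C$ denote positive constants that **depend only on $h$** and may change from line to line.

Let $\alpha_n=e^{-hs}\psi_n$ and $m_n=e^{-2hs}$, so that $|\alpha_n|^2=m_nI_n$. Then

$$
\alpha_n'=i(K\alpha)_n+iI_n\alpha_n, \tag{2}
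$$

where $K=K_x+K_y$ is the symmetric nearest-neighbor hopping matrix. The pseudopower and the pseudohamiltonian [5],

$$
W=\sum_n m_nI_n,\qquad H=\langle\alpha,K\alpha\rangle+\frac12\sum_nm_nI_n^2, \tag{3}
$$

are conserved, so solutions exist for all $z$.

Put $\omega(\mu)=2\sinh|\mu|$, and let $\|\cdot\|$ be the $\ell^2$ norm. For the single-site input $\psi_n(0)=A\delta_{n,0}$ with $A>0$, and any real $\mu_x,\mu_y$,

$$
\|e^{\mu_xx+\mu_yy}\alpha(z)\|\le A\,e^{[\omega(\mu_x)+\omega(\mu_y)]z}. \tag{4}
$$

Indeed, conjugating $K$ with this weight produces an anti-Hermitian part of norm at most $\omega(\mu_x)+\omega(\mu_y)$, while the Kerr term remains real and diagonal.

#### Definition of the threshold

We use the two indicators of Ref. [5], the inverse participation ratio $IPR=\sum_nI_n^2/P^2$ and the shift of the mean position $r=|\sum_n nI_n|/P$. An input is *trapped up to $Z$* if $IPR>0.8$ and $r<1$ for all $0\le z\le Z$. The threshold $A_{th}(Z)$ is the infimum of the trapped single-site amplitudes. Reference [5] tests the same conditions at the output only, so our upper bounds also apply to its threshold.

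A sufficient condition for trapping is

$$
Q\equiv\sum_n|n|\,I_n\le I_0/10, \tag{5}
$$

since then $P\le1.1I_0$, $IPR\ge1/1.21$ and $r\le0.1$.

Conversely, $IPR>0.8$ forces one site to carry more than 80% of the power. By continuity this site cannot change, and for the inputs used in our lower bounds it is the launch site. Since $I_0\le W$, trapping then implies

$$
P\le\tfrac54W,\qquad \sum_{s>0}sI_n\le CW. \tag{6}
$$

The second inequality follows from $\sum_nsI_n\le\sqrt2\,rP$ and $\sum_{s<0}|s|I_n\le W\max_{t\ge0}te^{-2ht}$.

### Permanent self-trapping

We first combine the two invariants, as was done for Hermitian lattices in Ref. [8]. Let $p=W-I_0$ be the pseudopower outside the launch site, and let $M=\max_{n\ne0}I_n$. Write $H=\frac12(W-p)^2+U$. The bonds of the launch site contribute at most $4\sqrt{Wp}$ in modulus, and the other bonds at most $4p$. Hence

$$
-4\sqrt{Wp}-4p\le U\le4\sqrt{Wp}+4p+\tfrac12Mp .
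$$

The quantity $\varepsilon=W^2/2-H=Wp-p^2/2-U$ is conserved, and therefore

$$
p\left[W-4-\tfrac12(p+M)\right]\le4\sqrt{Wp}+\varepsilon. \tag{7}
$$

For a single-site input, $W=A^2$ and $\varepsilon=p(0)=0$.

Every site satisfies $|n|\le|x|+|y|\le2D-s$. It follows that $M\le Q\le\Theta p$, with $\Theta=(D+1+1/h)e^{2hD}\geq 1$. Suppose that $A^4>625\,\Theta$ and that $p$ reaches $25/A^2$. At that point $p$ and $M$ are below $A^2/25$, and $4<4A^2/25$. The left side of Eq. (7) then exceeds 20, while the right side equals 20.

Thus $p<25/A^2$ for all $z$. This gives $Q<A^2/25$ and $I_0>24A^2/25$, so Eq. (5) always holds. We conclude that

$$
A_{th}(\infty)\le5\,(D+1+1/h)^{1/4}\,e^{hD/2}. \tag{8}
$$

Self-trapping is therefore possible at every site and for every asymmetry. At the center of the $25\times25$ lattice with $h=0.4$, where Ref. [5] found none, every $A\ge1400$ is trapped forever.

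### Blockade of non-Hermitian amplification

One might expect an exponential law like Eq. (8) to be unavoidable. The launch site emits radiation with power of order $A^{-2}$, and the linear lattice amplifies power at the rate $8\sinh h$. This suggests a bulk threshold growing roughly as $e^{2Z\sinh h}$. That expectation fails at large $Z$, because the radiation itself becomes nonlinear.

As proven in SM 1, **every** input with peak intensity $M_0$ obeys

$$
\max_nI_n(z)\le6M_0+CN^2(1+z)\qquad\text{for all }z\ge0. \tag{9}
$$

No randomness or instability of the input is assumed. The power $N^2$ cannot be lowered: for large $N$, there is an input of unit total power whose peak intensity reaches $cN^2$ at some $z\le C\ln N$ (SM 3).

The proof uses the moments $S_k=\sum_nm_nI_n^{k+1}$. Exchange between neighbors of equal intensity leaves $S_k$ unchanged to first order. Exchange between neighbors of unequal intensity oscillates, and can be absorbed in a small correction to $S_k$. Taking a root of order $k\sim N$ then removes the exponential weights $m_n$ at a polynomial cost. Corrected functionals of this type are known as modified energies, and have been used for Sobolev norms of the Hermitian discrete nonlinear Schrödinger equation [9].

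### Algebraic amplitude thresholds

Our main result is the following two-sided bound. For every $N$, every launch site and every $Z>0$,

$$
c\,L^{1/4}-2\;\le\;A_{th}(Z)\;\le\;C\,(1+L)^{5/2}(1+Z)^{1/2},\qquad L=\min(D,Z). \tag{10}
$$

More precisely, every amplitude above the right side is trapped up to $Z$, and no amplitude below the left side is. Monotonicity in $A$ is not assumed.

The upper bound (SM 2) comes from a local form of the blockade. As long as $M\le A^2/2$, the radiation emitted by an input with $A\ge6$ satisfies

$$
I_n(z)\le Cs^2(1+z)\qquad(s\ge1), \tag{11}
$$

independently of $A$ and $N$.

The lower bound (SM 4) shows that the nonlinearity cannot suppress the radiation altogether. By Eq. (6), trapping would make the distant radiation so weak that it propagates almost linearly. We show that its leading edge is then amplified at nearly the full linear rate, which contradicts the bound on $P$.

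Equation (10) also bounds the trapping length. For large $A$ and $D>CA^4$, the input stays trapped over a distance of at least $cA^{1/3}$, and violates the criterion within a distance $CA^4$. In particular, no fixed amplitude gives permanent trapping in the bulk of arbitrarily large lattices, however small $h>0$ is.

### Exact exponent in the presence of stray light

Finally, we allow the input to illuminate the downstream channels weakly:

$$
\psi_n(0)=A\delta_{n,0}+\eta_n,\qquad\sum_n|\eta_n|^2\le1,\qquad\eta_n=0\ \text{ for }s\le0. \tag{12}
$$

Let $A_{rob}(Z)$ be the infimum of the amplitudes that are trapped up to $Z$ for every such $\eta$. For $D\ge C$ and $Z\ge\ln D/(2\sinh h)$, we prove in SM 2 and SM 3 that

$$
c\,D^{5/2}\;\le\;A_{rob}(Z)\;\le\;C\,D^{5/2}(1+Z)^{1/2}. \tag{13}
$$

For $Z$ of order $\ln D$, the two sides differ only by a factor of order $\sqrt{\ln D}$. More generally, $\ln A_{rob}/\ln D\to5/2$ as $D\to\infty$ whenever $Z$ lies in the stated range and $\ln Z/\ln D\to0$.

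The exponent has a simple origin. The least favorable stray light is amplified to intensity $D^2$, on $D^2$ sites, at distance $D$ from the launch site. Keeping the mean position fixed then requires $A^2$ of order $D^5$. If only $IPR>0.8$ is imposed, the same proofs with $P-I_0$ in place of $Q$ give Eq. (13) with exponent $2$ instead of $5/2$.

## Discussion

We have turned the position-dependent thresholds computed in Ref. [5] into bounds that hold for every lattice size and propagation length. The bounds depend on the launch site only through its distance to the skin corner. Trapping is always possible in a finite lattice, its cost diverges in the bulk, and the divergence is algebraic even though the linear gain is exponential. The underlying estimate, Eq. (9), is a rigorous open-boundary counterpart of the blockade observed on rings [6].

Several limitations remain. For a perfectly clean input, the exponents in Eq. (10) do not match. Its lower bound uses the condition $r<1$ along the whole propagation, and does not imply that the peak at the launch site decays. For $Z=\infty$, the threshold is located only between a power of $D$ and the exponential in Eq. (8). The constants $c$ and $C$ have not been optimized, so Eqs. (10) and (13) describe scaling and do not replace simulations of small lattices. Temporal lattices with engineered Kerr nonlinearity [3] may offer a setting in which to look for the crossover from exponential to algebraic growth.

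## Supplemental Material

Symbols introduced in a section of the SM are local to it. We write $|n|_1=|x|+|y|$.

### SM 1. Moment estimate and growth blockade

Let $\Omega$ be a subset of the lattice, and let $K_\Omega$ be the restriction of $K$ to it. In this section $I_n=|b_n|^2/m_n$, where $b$ solves

$$
b_n'=i(K_\Omega b)_n+iI_nb_n+f_n,\qquad n\in\Omega. \tag{S1}
$$

Assume that $I_n(0)\le M_0$ and that $\|b(z)\|^2\le w$ on the interval considered. We treat two cases:

- (a) $f=0$;
- (b) $w=16$, $|f_n|\le C$, and $f_n=0$ for $|n|_1>2$.

We claim that there is $B=B(h)$ such that, for all integers $k\ge1$,

$$
S_k(z)\equiv\sum_{n\in\Omega}m_nI_n^{k+1}\le w\,Y_k(z)^k,\qquad Y_k=2M_0+Bk^2(1+z). \tag{S2}
$$

First let $f=0$. For neighbors $n,l\in\Omega$, write $b_n^*b_l=X_{nl}+iJ_{nl}$. Equation (S1) gives

$$
m_nI_n'=-2\sum_{l\sim n}J_{nl},\qquad X_{nl}'=(I_n-I_l)J_{nl}+V_{nl},
$$

where $V_{nl}=\mathrm{Im}\,[(K_\Omega b)_n^*b_l-b_n^*(K_\Omega b)_l]$. Define

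$$
G_{nl}=2(k+1)\sum_{j=0}^{k-1}I_n^{\,j}I_l^{\,k-1-j}.
$$

Since $J$ is antisymmetric, $S_k'=-\sum G_{nl}(I_n-I_l)J_{nl}$, with each bond counted once. Hence

$$
\Big(S_k+\sum G_{nl}X_{nl}\Big)'=\sum\big(G_{nl}V_{nl}+G_{nl}'X_{nl}\big). \tag{S3}
$$

Let $\bar I_n$ be the largest intensity in $\Omega$ within two steps of $n$. Neighboring weights differ by a factor $e^{\pm2h}$, so

$$
|X_{nl}|,|V_{nl}|\le Cm_n\bar I_n,\qquad |I_n'|,|I_l'|\le C\bar I_n,
$$

$$
G_{nl}\le4k^2\bar I_n^{\,k-1},\qquad |G_{nl}'|\le Ck^3\bar I_n^{\,k-1}.
$$

Moreover, $\sum_nm_n\bar I_n^{\,k}\le CS_{k-1}$. None of these constants depends on $k$.

In case (b), the forcing adds terms to Eq. (S3) that involve only sites with $|n|_1\le3$. All amplitudes and weights are bounded there, so these terms total at most $C^k$. Integration gives, in both cases,

$$
S_k(z)\le S_k(0)+C_1k^2\,[S_{k-1}(0)+S_{k-1}(z)]+C_1k^3\int_0^zS_{k-1}\,dz_1+wC_1^kz .
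$$

We now use induction on $k$, starting from $S_0\le w$, with $B=8C_1$. The induction hypothesis implies $S_{k-1}\le wY_k^{k-1}$. Also $S_k(0)\le wM_0^k$. The four terms on the right are then at most $wY_k^k$ times $1/2$, $2C_1/B$, $C_1/B$ and $C_1/B$, respectively. These add up to one, which proves Eq. (S2).

To obtain Eq. (9), use case (a) on the whole lattice with $b=\alpha$ and $w=W$. For every site $n$ we have $W\le N^2e^{4hN}M_0\,m_n$. With $k=\lceil4hN+2\ln N\rceil$, Eq. (S2) gives $I_n^{k+1}\le e^kM_0Y_k^k\le(eY_k)^{k+1}$. Thus $I_n\le eY_k$, and Eq. (9) follows.

### SM 2. Upper bounds on the thresholds

Take the input (12), possibly with $\eta=0$, and let $A\ge6$. Then $W\ge A^2\ge36$ and $p(0)\le1$, so $\varepsilon\le W+4\sqrt W+4\le2W$. We work on the maximal interval, starting at $0$ and contained in $[0,Z]$, on which $M\le A^2/2$.

At $p=9$, Eq. (7) would give $9(3W/4-17/2)\le12\sqrt W+2W$, which is false for $W\ge36$. Hence $p<9$ and $I_0\ge A^2-9\ge27$ on this interval.

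The launch site drives its neighbors through the large but rapidly oscillating term $i\alpha_0$. We remove it by one averaging step. Let $\Omega$ be the lattice without the origin, let $\nu_n$ be the indicator of the neighbors of the origin, and set $b_n=\alpha_n-\nu_n/\alpha_0^*$. Equation (2) gives

$$
(1/\alpha_0^*)'=i\alpha_0+i(K\alpha)_0^*/(\alpha_0^*)^2 .
$$

The term $i\alpha_0$ therefore cancels, and $b$ solves Eq. (S1) with

$$
f_n=i[K_\Omega(\alpha-b)]_n+\frac{i}{m_n}\big(|\alpha_n|^2\alpha_n-|b_n|^2b_n\big)-i\nu_n\frac{(K\alpha)_0^*}{(\alpha_0^*)^2}.
$$

This forcing vanishes for $|n|_1>2$, and it is bounded because $p<9$ and $I_0\ge27$. Also $\|b\|\le3+2/\sqrt{27}<4$. Case (b) of SM 1 thus applies, with $M_0=(1+e^h)^2$.

For $s\ge2$ we have $b_n=\alpha_n$, and the choice $k=s$ gives $I_n^{s+1}\le16e^{2hs}Y_s^s$. For $s\le1$ and $n\neq0$ we have $I_n\le9e^{2hs}$ directly. This proves Eq. (11).

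There are at most $D^2$ sites with $s\ge1$, and they satisfy $s\le D$ and $|n|\le2D$. The sites with $s\le0$ contribute at most $p\max_{t\ge0}(2D+t)e^{-2ht}$ to $Q$. Therefore

$$
Q\le C(1+D)^5(1+Z).
$$

If $A^2$ is at least 20 times this bound, then $M\le Q\le A^2/20$. The interval must then be all of $[0,Z]$, and Eq. (5) holds because $I_0\ge A^2/2$. This proves the upper bound in Eq. (13), and the one in Eq. (10) when $D\le Z$.

For $\eta=0$, Eq. (4) with $\mu_x,\mu_y=\pm(h+1)$ also gives

$$
I_n\le A^2e^{-2|n|_1+4\omega(h+1)z}.
$$

For a suitable $C$, the sites with $|n|_1>C(1+Z)$ thus contribute at most $A^2/40$ to $Q$. By the bounds above, the remaining sites contribute at most $C(1+Z)^6$. The same argument then proves the upper bound in Eq. (10) when $Z<D$.

### SM 3. Amplification of stray light

We use a finite patch of the growing nonlinear plane wave of Ref. [6], and show that its center survives until its amplitude is comparable to its width.

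Let $\Pi$ be the square of $\ell\times\ell$ sites at the skin corner. Take $\psi_n(0)=A\delta_{n,0}+\eta_n$, with $\eta_n=i^s/\ell$ on $\Pi$ and zero elsewhere. We assume that $A\le\ell^3$, and that $0\notin\Pi$ unless $A=0$. Write

$$
\psi_n=i^sRe^{i\theta}\xi_n,\qquad R=e^{4z\sinh h}/\ell,\qquad\theta'=R^2,\quad\theta(0)=0.
$$

With $\hat e$ running over $(1,0)$ and $(0,1)$, Eq. (1) becomes

$$
\xi_n'=\sum_{\hat e}\big[e^h(\xi_{n-\hat e}-\xi_n)-e^{-h}(\xi_{n+\hat e}-\xi_n)\big]+iR^2(|\xi_n|^2-1)\xi_n. \tag{S4}
$$

Fix a smooth function $0\le\tau\le1$ that equals 1 on $[0,2]$ and 0 on $[3,\infty)$. Define

$$
u_n=\big|\xi_n\tau(|\xi_n|)-1\big|,\qquad v_n=\big||\xi_n|-1\big|,\qquad d_n=u_n+(1+R)v_n .
$$

Both $u_n$ and $v_n$ are globally Lipschitz functions of $\xi_n$, and $|\xi_n-1|\le u_n+3v_n$. The hopping term in Eq. (S4) is thus at most $C\max_{|l-n|\le1}d_l$ in modulus. The Kerr term is a rotation. It leaves $v_n$ unchanged and changes $u_n$ at a rate of at most $12R^2v_n$. Hence, for almost every $z$,

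$$
d_n'\le C(1+R)\max_{|l-n|\le1}d_l .
$$

This also holds outside the lattice, where $\xi_n=0$ and $d_n=2+R$.

Let $\rho_n$ be the number of steps from $n$ to $\mathbb Z^2\setminus\Pi$. Initially $d_n=0$ on $\Pi$, and $d_n\le C(1+\ell A)$ elsewhere. Gronwall's inequality for $\max_ne^{\rho_n}d_n$ gives

$$
d_n(z)\le C(1+\ell A)\,e^{C_1[z+R(z)]-\rho_n}.
$$

Choose $c_0=\min(1,1/(8C_1))$, and define $z_*$ by $R(z_*)=c_0\ell$. Then $z_*\le\ln\ell/(2\sinh h)$. For large $\ell$, at least $\ell^2/5$ sites have $\rho_n\ge\ell/4$, and there $d_n(z_*)\le\ell^Ce^{-\ell/8}\le1/2$. On all these sites,

$$
I_n(z_*)\ge c_0^2\ell^2/4. \tag{S5}
$$

Taking $A=0$ and $\ell=N$ shows that the power $N^2$ in Eq. (9) is optimal.

For Eq. (13), take $\ell=\lfloor D/4\rfloor$. Then $s\ge D/2$ on $\Pi$, the input has the form (12), and $z_*\le Z$. If it is trapped, Eqs. (6) and (S5) give $cD^5\le W\le A^2+1$. Amplitudes $A>\ell^3$ exceed $cD^{5/2}$ in any case. This proves the lower bound in Eq. (13).

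### SM 4. Lower bound for a single-site input

The argument uses logarithmic convexity of weighted norms. This method goes back to Agmon and Nirenberg [10], and has been applied to uniqueness for discrete Schrödinger equations [11, 12].

By symmetry we may assume $D_y\ge D/2$. Put $\bar A=A+2$. Fix $R\ge\max(8,e^h)$ such that $t/4\ge1+6e^{2h/3}t^{1/3}$ for all $t\ge R$. Set $\lambda_+=\ln(3R)$ and $v=\omega(\lambda_++1)+2$.

Let $T=C_*\bar A^4$. We assume that the input is trapped up to $T$ and that $D_y\ge vT$, and derive a contradiction for large $C_*=C_*(h)$. It follows that trapping up to $Z$ implies $\min(D,Z)\le2vC_*\bar A^4$, which is the lower bound in Eq. (10). Below, $0<z\le T$, and no other constant depends on $C_*$.

The field $\chi_n=(-i)^y\alpha_n$ satisfies

$$
\chi_{x,y}'=\chi_{x,y-1}-\chi_{x,y+1}+i[(K_x+I)\chi]_{x,y}.
$$

For $\lambda>0$, let $u_\lambda=e^{\lambda y}\chi$, and define its deficit relative to maximal growth by

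$$
E(\lambda,z)=\omega(\lambda)z-\ln(\|u_\lambda(z)\|/A).
$$

Equation (4) gives $E\ge0$. It also bounds each row:

$$
\|u_\lambda(\cdot,y)\|\le A\min\{e^{\lambda y},\,e^{-y+(v-2)z}\},\qquad h\le\lambda\le\lambda_+. \tag{S6}
$$

We show that trapping forces a large deficit at $\lambda=h$, that a small deficit passes from larger to smaller $\lambda$, and that the deficit is small at some large $\lambda$.

**Step 1: the deficit at $\lambda=h$.** Choose $v_1$ with $2<v_1<\omega(h)/h$. Since $|u_h|=e^{-hx}|\psi|$, Eq. (6) bounds the norm of $u_h$ on $x\ge-v_1z$ by $2Ae^{hv_1z}$.

On $x<-v_1z$, insert the factor $e^{-t(x+v_1z)}\ge1$. By Eq. (4), the norm there is at most $Ae^{[\omega(h)+\omega(t)-tv_1]z}$. For small $t>0$ we have $\omega(t)<tv_1$. Hence, for some $c_1>0$,

$$
E(h,z)\ge c_1z-\ln3. \tag{S7}
$$

**Step 2: differential inequalities.** Let $h\le\lambda\le\lambda_+$ and $v_2=\cosh h-1$. On $s\le v_2z$, insert the factor $e^{t(v_2z-s)}\ge1$. By Eq. (4), the norm of $u_\lambda$ there is at most

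$$
Ae^{[\omega(t)+\omega(\lambda-t)+tv_2]z}\le Ae^{[\omega(\lambda)-c_2]z}.
$$

Here $t>0$ is small and fixed, and $c_2>0$ is independent of $\lambda$, because $\omega(\lambda)-\omega(\lambda-t)\ge2t\cosh(h-t)$. We may take $c_2\le\omega(h)$. By Eq. (S6), the same bound then holds on the top and bottom rows of the lattice. Set $\delta=\min(c_1,c_2)/4$.

Extend $u=u_\lambda$ by zero to all $y\in\mathbb Z$, and let $q$ be the wavenumber conjugate to $y$. With $\omega=\omega(\lambda)$,

$$
u'=[\omega\cos q+i(K_x-2\cosh\lambda\,\sin q)]\,u+f.
$$

On the lattice, $f=iIu$. On the two adjacent outer rows, $f$ cancels the hopping from the top and bottom rows. Thus $\mathrm{Re}\langle u,f\rangle=0$.

Equation (6) gives $I_n\le CA^2/z$ for $s>v_2z$, and $I_n\le5A^2/4$ everywhere. Wherever $E\le\delta z$, it follows that

$$
\|f\|/\|u\|\le C\bar A^2\big(z^{-1}+e^{-(c_2-\delta)z}\big)\le C\bar A^2/z .
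$$

Let $\beta$ and $\sigma^2$ be the mean and variance of $\cos q$ in the state $u/\|u\|$. The operators in the square bracket commute. Differentiating therefore gives $\partial_zE=\omega(1-\beta)$ and $\partial_z\beta\ge2\omega\sigma^2-2\sigma\|f\|/\|u\|$. Consequently

$$
\partial_z\beta\ge\omega\sigma^2-C\bar A^4/z^2\qquad\text{wherever }E\le\delta z. \tag{S8}
$$

Next, let $\Delta^2$ be the variance of $y$ in the same state, and let $\varrho(q)$ be the probability density of $q$. The derivative of $(\cos q-\beta)\sin q\,\varrho$ integrates to zero over a period. Together with the Cauchy–Schwarz inequality, this gives

$$
1-\beta^2=2\sigma^2+\int(\cos q-\beta)\sin q\;\partial_q\varrho\,dq\le2\sigma^2+2\sigma\Delta\le2\sigma(1+\Delta). \tag{S9}
$$

Here we used $\partial_q\varrho=2\,\mathrm{Re}\sum_x\hat u^*(\partial_q+i\langle y\rangle)\hat u$, where $\hat u$ is the normalized Fourier transform of $u$.

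Finally, $\partial_\lambda^2E=\omega z-2\Delta^2\le\omega z$. For $|t|\le h/2$, Taylor's formula gives

$$
0\le E(\lambda\pm t,z)\le E(\lambda,z)\pm t\,\partial_\lambda E(\lambda,z)+C_2zt^2 .
$$

Adding the two inequalities yields

$$
E(\lambda-t,z)\le2E(\lambda,z)+2C_2zt^2. \tag{S10}
$$

Taking $t=h/2$ in Taylor's formula shows that $|\partial_\lambda E|\le Cz$ wherever $E\le\delta z$. Integrating $\partial_\lambda^2E$ over an interval $J\subset[h,\lambda_+]$ on which $E\le\delta z$, we find

$$
\int_J\Delta^2\,d\lambda\le Cz. \tag{S11}
$$

**Step 3: lowering $\lambda$.** Fix $0<t_0\le h/2$ with $2C_2t_0^2\le\delta/2$. Call $\lambda$ *good from $z_1$* if $E(\lambda,z)\le\delta z/4$ for all $z_1\le z\le T$. We claim that there is a constant $\kappa=\kappa(h)$ with the following property:

> If $\lambda\in[h+t_0,\lambda_+]$ is good from $z_1$, and $\kappa\bar A^4\le z_1\le T/\kappa$, then some point of $J=[\lambda-t_0,\lambda-t_0/2]$ is good from $\kappa z_1$.

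By Eq. (S10), $E\le\delta z$ on $J\times[z_1,T]$, so Eq. (S8) applies there. At each point of $J$, the function $\beta$ can therefore decrease by at most $C/\kappa$. Since $|\beta|\le1$, we also have $\int_{z_1}^T\sigma^2dz\le C$.

Moreover, $\int_{z_1}^{2z_1}\omega(1-\beta)\,dz\le2\delta z_1$ and $\delta\le\omega/4$. Hence $\beta\ge1/2$ somewhere in $[z_1,2z_1]$. For large $\kappa$ it follows that $\beta\ge0$ on $[2z_1,T]$, where consequently $1-\beta\le1-\beta^2$. Equations (S9) and (S11) and the Cauchy–Schwarz inequality now give

$$
\int_{2z_1}^T\Big[\int_J(1-\beta)\,d\lambda\Big]^2\frac{dz}{z}\le C\int_{2z_1}^T\!\int_J\sigma^2\,d\lambda\,dz\le C.
$$

Thus there are $z_2\in[2z_1,\sqrt\kappa\,z_1]$ and $\tilde\lambda\in J$ with $1-\beta(\tilde\lambda,z_2)\le C/\sqrt{\ln\kappa}$. Because $\beta$ decreases by at most $C/\kappa$, a bound of the same form holds at all later distances. For $\kappa z_1\le z\le T$ we obtain

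$$
E(\tilde\lambda,z)\le\delta z_2+\frac{Cz}{\sqrt{\ln\kappa}}\le\Big(\frac{\delta}{\sqrt\kappa}+\frac{C}{\sqrt{\ln\kappa}}\Big)z .
$$

This is at most $\delta z/4$ for large $\kappa$, which proves the claim.

**Step 4: a good starting value.** Let $y=-y_0$, with $y_0\ge1$, be the row just below the lattice. For complex $\zeta$ with $|\zeta|\ge1$, define

$$
\phi_y=\zeta^y-(-1)^{y+y_0}\zeta^{-y-2y_0}.
$$

Then $\phi_{-y_0}=0$ and $\phi_{y+1}-\phi_{y-1}=(\zeta-1/\zeta)\phi_y$. Also $|\phi_y|\le2|\zeta|^y$ for $y\ge-y_0$. For a field $F$ on the lattice, set

$$
\mathcal L_z[F]=e^{-(\zeta-1/\zeta)z}\sum_y\phi_y\,(e^{-iK_xz}F)_{0,y}.
$$

Summation by parts in the equation for $\chi$ gives

$$
\frac{d}{dz}\mathcal L_z[\chi]=i\mathcal L_z[I\chi]-\phi_{D_y+1}\,e^{-(\zeta-1/\zeta)z}(e^{-iK_xz}\chi)_{0,D_y},\qquad\mathcal L_0[\chi]=A\phi_0. \tag{S12}
$$

Apply Eq. (4) with $\mu_x=2h/3$ and $\mu_y=(2h+\ln|\zeta|)/3$. Since the $\ell^3$ norm is at most the $\ell^2$ norm,

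$$
\sum_n|\zeta|^yI_n|\chi_n|=\sum_n|e^{\mu_xx+\mu_yy}\alpha_n|^3\le A^3\exp\big(6e^{2h/3}|\zeta|^{1/3}z\big).
$$

In the sector $|\arg(\zeta-R)|\le\pi/3$ we have $|\zeta|\ge R$ and $\mathrm{Re}(\zeta-1/\zeta)\ge|\zeta|/2-1$. Our choice of $R$ then gives $|\mathcal L_z[I\chi]|\le2A^3e^{-|\zeta|z/4}$. The analytic function

$$
\Phi(\zeta)=\phi_0+\frac iA\int_0^T\mathcal L_z[I\chi]\,dz
$$

therefore satisfies $|\Phi-1|\le|\zeta|^{-2}+8A^2/|\zeta|$ in the sector. In particular, $|\Phi|\le\bar A^2$ there, and $|\Phi(\zeta_1)|\ge1/2$ at $\zeta_1=4R\bar A^2$.

Let $\Phi_*>0$ be the maximum of $|\Phi|$ on $[2R,3R]$. We bound it from below by the classical two-constants argument [13]. The map $w=(\zeta-R)^{3/2}$ sends the sector to the right half-plane, the segment to a fixed interval $\Gamma$, and $\zeta_1$ to a point $w_1\le C\bar A^3$ to the right of $\Gamma$. The function

$$
U(w)=\int_\Gamma\ln\left|\frac{w+t}{w-t}\right|dt
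$$

is continuous, bounded and nonnegative in the half-plane, and harmonic away from $\Gamma$. It vanishes on the imaginary axis and at infinity, and $U(w_1)\ge c/w_1$. The maximum principle gives

$$
\ln\frac{|\Phi|}{\bar A^2}\le\frac{U}{\max U}\,\ln\frac{\Phi_*}{\bar A^2}.
$$

At $w_1$ this yields $\ln\Phi_*\ge-C\bar A^3\ln(2\bar A^2)\ge-C_3\bar A^4$.

Choose $\zeta=e^{\lambda_0}\in[2R,3R]$ with $|\Phi(\zeta)|=\Phi_*$. Then $h\le\lambda_0\le\lambda_+$ and $\zeta-1/\zeta=\omega(\lambda_0)$. By Eq. (S6) and $D_y\ge vT$, the boundary term in Eq. (S12) is at most $CAe^{-2T}$. Integrating Eq. (S12) therefore gives

$$
\big|\mathcal L_z[\chi]/A-\Phi(\zeta)\big|\le C\bar A^2e^{-z}.
$$

On the other hand, we can bound $\mathcal L_z[\chi]$ using Eq. (S6) on the rows $y\le0$ and $y>vz$, and the Cauchy–Schwarz inequality on the other rows:

$$
|\mathcal L_z[\chi]|/A\le8e^{-\omega(\lambda_0)z}+2\sqrt{vz}\,e^{-E(\lambda_0,z)}.
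$$

For a sufficiently large constant $\kappa_0\ge\kappa$ and all $\kappa_0\bar A^4\le z\le T$, these estimates imply

$$
E(\lambda_0,z)\le C_3\bar A^4+\ln(8\sqrt{vz})\le\delta z/4 .
$$

Thus $\lambda_0$ is good from $\kappa_0\bar A^4$.

**Conclusion.** Let $j=\lceil2\lambda_+/t_0\rceil$, and take $C_*\ge\max(\kappa_0\kappa^j,1/\delta)$. Starting from $\lambda_0$, at most $j$ applications of Step 3 produce a value $\lambda\in[h,h+t_0)$ with $E(\lambda,T)\le\delta T/4$. Equation (S10) then gives $E(h,T)\le\delta T$. But Eq. (S7) gives $E(h,T)\ge4\delta T-\ln3>\delta T$. This contradiction completes the proof.
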